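\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AQ}{\mathcal{A}_Q(\mathbb{R}^n)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Energy decay for Dir-stationary $Q$-valued functions]{The optimal power of $Q$ in the energy decay estimate for Dir-stationary $Q$-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the scaled energy of a Dir-stationary $Q$-valued function of $m\ge3$ variables decays like $r^{2\alpha}$ with $\alpha=c(m)Q^{-3}$, whatever the dimension of the target. H\"older continuity and a Liouville theorem follow with the same exponent. Homogeneous examples show that $3$ is the best power valid in all dimensions. For $m=3$ we show that the optimal exponent is comparable to $1/(Q^2\log Q)$.
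\end{abstract}

\maketitle

\section{Introduction}

Almgren \cite{A} introduced $Q$-valued functions as the linear model for area-minimizing currents near a point of multiplicity $Q$. If minimality is weakened to stationarity, one is led to critical points of the Dirichlet energy. We use the notation and the Sobolev theory of De Lellis and Spadaro \cite{DS}.

\begin{definition}
Let $\Omega\subset\R^m$ be open. For $f=\sum_i[\![f_i]\!]\in W^{1,2}_{\rm loc}(\Omega,\AQ)$ put $T_{ab}=\sum_i\partial_af_i\cdot\partial_bf_i$ and $e=\tr T=|Df|^2$. We call $f$ Dir-stationary if it satisfies the inner variation formula
\begin{equation}\label{inner}
\int e\dv X-2\,T:DX=0\qquad\text{for all }X\in C_c^\infty(\Omega,\R^m),
\end{equation}
and the outer variation formula
\begin{equation}\label{outer}
\int\sum_i Df_i:\big(D_xY(x,f_i)+D_uY(x,f_i)Df_i\big)=0
\end{equation}
for all smooth $Y:\Omega\times\R^n\to\R^n$, compactly supported in $x$, with $|D_uY|\le C$ and $|Y|+|D_xY|\le C(1+|u|)$.
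\end{definition}

The regularity of $f$ is governed by the decay of the monotone quantity
\[
\Theta(x,r)=r^{2-m}\int_{B_r(x)}|Df|^2 .
\]
For $m=2$, continuity is due to C.-C.~Lin \cite{CL} and H\"older continuity to Hirsch and Spolaor \cite{HS}. For $m\ge3$, Bouafia, De Pauw and Wang \cite{BDW} obtained VMO regularity. Lee \cite{L1} proved the locally uniform estimate
\begin{equation}\label{logdecay}
\Theta(x,r)\le \frac{C_f}{\log(1/r)}
\end{equation}
and showed that bounded entire solutions are constant. Very recently, Lee settled the continuity problem.

\begin{theorem}[{\cite[Theorem 1.1]{L2}}]\label{lee}
For $m\ge3$ there is $\beta=\beta(m,n,Q)>0$ such that every Dir-stationary $Q$-valued function has a representative in $C^{0,\beta}_{\rm loc}$.
\end{theorem}

The exponent $\beta$ comes from a contradiction argument and an induction on the number of sheets, and it is not explicit. For planar minimizers the optimal exponent is $1/Q$, see \cite{DS}. We ask what replaces $1/Q$ for stationary maps in higher dimensions. Our main result is the following.

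\begin{theorem}\label{main}
For every $m\ge3$ there is $c(m)>0$ such that, for all $n$ and $Q$, every Dir-stationary $f\in W^{1,2}(B_R(x),\AQ)$ satisfies
\[
\Theta(x,r)\le2\Big(\frac rR\Big)^{2\alpha}\Theta(x,R)\quad\text{for }0<r\le R,\qquad\text{where }\alpha=\frac{c(m)}{Q^3}.
\]
\end{theorem}

In dimension three the exponent can be improved.

\begin{theorem}\label{three}
Let $m=3$ and $Q\ge2$. The same estimate holds with $\alpha=c/(Q^2\log Q)$, where $c>0$ is absolute, if the factor $2$ is replaced by a constant $C(n,Q)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha$ be as in either theorem. Dir-stationary $Q$-valued functions are locally $C^{0,\alpha}$. One that is defined on $\R^m$ and satisfies $|f(x)|=o(|x|^\alpha)$ at infinity is constant.
\end{corollary}

The next theorem gives the upper bounds.

\begin{theorem}\label{examples}
Let $m\ge3$, $n\ge1$, $Q\ge2$ and $j=\lfloor(m-1)/2\rfloor$. There is a nonconstant Dir-stationary $f:\R^m\to\AQ$ which is homogeneous of a degree $\alpha>0$ with
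\[
\alpha\le\frac{C}{Q^2\log Q}\quad\text{if }j=1,\qquad\quad\alpha\le \frac{C(m)}{Q^{3-1/j}}\quad\text{if }j\ge2 .
\]
\end{theorem}

Thus, for large $Q$, the exponent $1/Q$ fails in every dimension $m\ge3$. The power $3$ in Theorem \ref{main} cannot be replaced by a smaller number independent of $m$. For $m=3$, the optimal decay, H\"older and Liouville exponents are all comparable to $1/(Q^2\log Q)$, uniformly in $n$. We do not determine the exact order in $Q$ for a fixed $m\ge4$.

Our proof of Theorem \ref{main} relies on Theorem \ref{lee}, but only qualitatively: the value of $\beta$ plays no role. Restrepo \cite{R} uses an initial H\"older exponent in a similar way for a scalar free boundary problem. The contact measures of Section 2 appear in \cite{L2}. So does the principle behind Lemma \ref{rigid}, that a normal dilation obstructs the logarithmic necks of \cite{HS}. We analyse limit measures as F.-H.~Lin does in \cite{FL}, and we control the distance to a plane by the defect in a monotonicity formula as in \cite{NV,DMSV}. The new ingredient is an almost monotone weighted integral, \eqref{Phi} below. It bounds the energy by the mass of the contact measures, with a constant independent of $n$ and $Q$, so no induction on $Q$ is needed.

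Section 2 sets up the contact measures. Section 3 proves Theorem \ref{main} and its applications, Section 4 proves Theorem \ref{three}, and Section 5 constructs the examples.

\section{Preliminaries}

From now on $m\ge3$, and $c,C$ are positive constants depending only on $m$. Let $f$ be Dir-stationary; we take its continuous representative. Radial fields in \eqref{inner} give
\begin{equation}\label{mono}
\Theta(0,R)-\Theta(0,r)=2\int_{B_R\setminus B_r}|x|^{2-m}\sum_i|\partial_rf_i|^2 .
\end{equation}

\begin{lemma}\label{convex}
We have $\Delta|f|^2=2e$. If $\Psi:(\R^n)^Q\to\R$ is convex and invariant under permutations of its $Q$ arguments, then $\Psi(f_1,\dots,f_Q)$ is subharmonic.
\end{lemma}

\begin{proof}
Consider the identity $\Delta(\Psi(f))=\sum_aD^2\Psi(f)(\partial_af,\partial_af)$. Since $f$ is locally bounded, \eqref{outer} gives it for $\Psi=\sum_iP(f_i)$, where $P$ is any polynomial. It is preserved under sums and products, and such $\Psi$ generate all permutation invariant polynomials. By approximation it holds for all invariant $\Psi\in C^2$. For a general convex $\Psi$, mollify.
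\end{proof}

Let $\omega$ be a standard Gaussian vector in $\R^n$, and let $\E$ denote expectation in $\omega$. Let $u_1^\omega\le\dots\le u^\omega_Q$ be the numbers $\omega\cdot f_i$ in increasing order. We regard $u=(u^\omega_k)$ as a map into the Hilbert space with inner product $h\cdot \tilde h=\E\sum_kh^\omega_k\tilde h^\omega_k$. Sorting permutes the derivatives almost everywhere, so $|u|=|f|$ and $\partial_au\cdot\partial_bu=T_{ab}$. For the same reason, $\omega\mapsto\int_B|Du^\omega|^2$ is a quadratic form with trace $\int_Be$.

By Lemma \ref{convex}, the \emph{contact measures}
\[
\mu_k^\omega=\Delta(u^\omega_{k+1}+\dots+u^\omega_Q)
\]
are nonnegative, and $\mu^\omega_0=\mu^\omega_Q=0$. Put
\begin{equation}\label{nu}
\nu^\omega=\sum_k\mu_k^\omega=\Delta\sum_k(k-1)u_k^\omega,\qquad \nu=\E\,\nu^\omega .
\end{equation}
We write $\mu=\Delta u$. More precisely, for continuous $h=(h_k^\omega(x))$ which is locally $O(|\omega|)$, we define the signed measure
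\[
h\cdot\mu=\E\sum_kh_k^\omega\,\Delta u_k^\omega=\E\sum_{k=1}^{Q-1}(h^\omega_{k+1}-h^\omega_k)\,\mu_k^\omega .
\]
It is nonnegative if each $h(x)$ is an average of values of $u$. The identity $\Delta|u|^2=2e$ shows that, for any constant average $\bar u$ of $u$,
\begin{equation}\label{split}
u\cdot\mu=0,\qquad e=\bar u\cdot\mu+\tfrac12\Delta|u-\bar u|^2 .
\end{equation}
The next lemma is the reason why $n$ does not enter our exponents.

\begin{lemma}\label{dom}
{\rm(a)} For every Borel family $q_x$ of nonnegative quadratic forms on $\R^n$,
\[
\E\int\sqrt{q_x(\omega)}\,d\nu^\omega(x)\le\sqrt3\int\sqrt{\tr q_x}\,d\nu(x).
\]
{\rm(b)} Let $h(x)=\int k(x,y)u(y)\,dy$, where $k(x,\cdot)$ has integral zero, is supported in a ball $B_r(z_x)$, and is bounded by $Mr^{-m}$. Then $|h\cdot\mu|\le CM\,\Theta(z_x,r)^{1/2}\,\nu$.
\end{lemma}

\begin{proof}
Since $\sum_ku_k^\omega$ is harmonic, $\nu^\omega=\frac12\Delta\sum_{i<l}|\omega\cdot(f_i-f_l)|$. For a unit vector $\xi$ and $w\in\R^n$,
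\[
\E\big[(3-(\omega\cdot\xi)^2)\,|\omega\cdot w|\big]=\sqrt{2/\pi}\,\Big(2|w|-\frac{(\xi\cdot w)^2}{|w|}\Big).
\]
This function of $w$ is convex. Indeed it is nonnegative and $1$-homogeneous, and at $|w|=1$ the second derivative of the bracket in a unit direction $t\perp w$ is $2-2(\xi\cdot t)^2+(\xi\cdot w)^2\ge0$. Lemma \ref{convex} therefore gives $\E[\omega\otimes\omega\,\nu^\omega]\le3\nu\,\mathrm{Id}$, and (a) follows from the Cauchy--Schwarz inequality. For (b), the Poincar\'e inequality gives $|h^\omega(x)|^2\le CM^2r^{2-m}\int_{B_r(z_x)}|Du^\omega|^2$, and (a) applies.
\end{proof}

Fix a radial $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$, $\int\varphi=1$ and $\varphi>0$ on $\overline{B_{1/2}}$. Define $\psi\in C_c^\infty(B_1)$ by $\nabla\psi(z)=-z\varphi(z)$, and set
\[
v(y,r)=\int\varphi(z)u(y+rz)\,dz,\qquad E(y,r)=r^{2-m}\int\psi\Big(\frac{x-y}r\Big)e(x)\,dx .
\]
Then $c\,\Theta(y,r/2)\le E(y,r)\le C\,\Theta(y,r)$. A dot will denote $r\partial_r$. Integration by parts gives
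\begin{equation}\label{vdot}
\dot v(y,r)=\int\varphi(z)\,Du(y+rz)\,rz\,dz=r^{2-m}\int\psi\Big(\frac{x-y}r\Big)d\mu(x).
\end{equation}
Testing \eqref{inner} with $\psi(\frac{x-y}{r})(x-y)$ gives
\begin{equation}\label{Edot}
\dot E(y,r)=2\int\varphi(z)\,|Du(y+rz)\,rz|^2dz=2|\dot v(y,r)|^2+2V(y,r),
\end{equation}
where $V(y,r)=\int\varphi(z)\,|Du(y+rz)\,rz-\dot v(y,r)|^2dz$. Finally, we put $\lambda_r=v(\cdot,r)\cdot\mu\ge0$, and note that Lemma \ref{dom}(b) gives
\begin{equation}\label{trivial}
|\dot v(\cdot,r)\cdot\mu|\le CE(\cdot,2r)^{1/2}\,\nu .
\end{equation}

\section{The energy decay estimate and its applications}

By \eqref{split}, one can think of $\lambda_r$ as the energy carried by scales below $r$. We compare the growth of $\lambda_r$ with that of $E(\cdot,r)$. The inequality $\dot E\ge2|\dot v|^2$ is exactly borderline for this purpose. The first lemma improves it, on average, when the energy concentrates on a plane of codimension two.

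For an affine $(m-2)$-plane $L$, let $\pi_L^\perp$ be the projection onto its normal space. Let $e_L$ be the multiple of $\mathcal H^{m-2}|_L$ for which $\int\psi(x-y)\,de_L(x)=1$ when $y\in L$. In the sequences of this section, $n$ and $Q$ may vary arbitrarily.

\begin{lemma}\label{rigid}
Let $f_j$ be Dir-stationary in a fixed neighbourhood of $\overline{B_1}$, and let $\bar u_j$ be the mean of $u_j$ over $B_{1/4}$. Suppose that $\|u_j-\bar u_j\|_{L^2(B_1)}\to0$ and that $T_j\rightharpoonup\frac12\pi^\perp_Le_L$ as measures, where $0\in L$. Put
\[
N_j(y)=\min_a\int_{B_1}|Du_j(x)(x-y)-a|^2dx,\qquad\eps_j^2=\int_{B_1}N_j\,d(\bar u_j\cdot\mu_j).
\]
Then, for large $j$,
\[
\int_{B_{1/4}}|u_j-\bar u_j|^2+\int_{B_{1/4}}\int_{B_{1/4}}|Du_j(x)(x-y)|^2dx\,d(\bar u_j\cdot\mu_j)(y)\le C\eps_j^2 .
\]
\end{lemma}

\begin{proof}
We drop the index $j$. By \eqref{split}, $\bar u\cdot\mu\rightharpoonup e_L$ in $B_1$. The energy concentrates on a null set, so $\int_{B_1}|Du|\to0$. Hence the nonnegative quadratic polynomials $N$ converge to $\frac12e_L(B_1)\dist(\cdot,L)^2$. Diagonalize the quadratic part of $N$ and complete the square in the two leading directions. We obtain orthonormal coordinates $x=(x',z)\in\R^{m-2}\times\R^2$, whose origin tends to $0$ and in which $\{z=0\}$ tends to $L$, such that
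\[
N(x',z)\ge N(x',0)+c|z|^2 .
\]
All norms on quadratic polynomials in $x'$ are equivalent, and $\bar u\cdot\mu\rightharpoonup e_L$. So for large $j$,
\begin{equation}\label{plane}
\sup_{|x'|\le1}N(x',0)+\int_{B_1}|z|^2d(\bar u\cdot\mu)\le C\eps^2 .
\end{equation}

Evaluate $N$ at the origin and at the first $m-2$ basis vectors. This gives constants $a,\ell_i$ such that $Du\,x-a$ and $\partial_iu-\ell_i$, $i\le m-2$, are $O(\eps)$ in $L^2(B_1)$. Testing the identity
\[
\partial_iu=\partial_i(Du\,x-a)-x\cdot\nabla(\partial_iu-\ell_i)
\]
with a bump function shows that $\ell_i=O(\eps)$. Therefore
\begin{equation}\label{neck}
\|D_{x'}u\|_{L^2(B_1)}+\|D_zu\,z-a\|_{L^2(B_1)}\le C\eps .
\end{equation}
By \eqref{plane} and \eqref{neck}, the double integral in the statement is at most $C(|a|^2+\eps^2)$.

Let $Z_t=\{|x'|<t,\ |z|<t\}$. Take smooth nonnegative functions $\xi(x')$ and $h(|z|)$ with $\xi h$ supported in $Z_{2/3}$, and put $\chi(z)=\int_{|z|}^\infty th(t)\,dt$. Formula \eqref{inner} with $X=(0,\xi\chi z)$ reads
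\[
\int\xi h|z|^2e=2\int\Big(\xi h|D_zu\,z|^2+\xi\chi|D_{x'}u|^2-\chi\,(D_zu\,z)\cdot(D_{x'}u\nabla\xi)\Big).
\]
By \eqref{neck},
\begin{equation}\label{twice}
\int\xi h|z|^2e=2|a|^2\int\xi h+O(\eps^2+\eps|a|).
\end{equation}
First choose $\xi h=1$ on $Z_{1/2}$. The Poincar\'e inequality on $Z_{1/2}\cap\{|z|>1/4\}$, combined with Hardy's inequality $\|w\|_{L^2}\le\|z\cdot\nabla w\|_{L^2}$ for compactly supported $w$ on $\R^2$, gives
\[
\int_{Z_{1/2}}|u-\bar u|^2\le C\int_{Z_{1/2}}|z|^2e\le C(|a|^2+\eps^2).
\]

It remains to prove $|a|\le C\eps$. Now choose $\xi h\not\equiv0$ supported in $Z_{1/2}$, and test \eqref{split} with $\xi h|z|^2$. Since $\nabla_z(h|z|^2)=\dv_z(hz)\,z$, the preceding estimates yield
\begin{align*}
\int\xi h|z|^2e&=-\int\xi\dv_z(hz)\,(u-\bar u)\cdot a+O(\eps^2+\eps|a|)\\
&=\int\xi h\,(D_zu\,z)\cdot a+O(\eps^2+\eps|a|)=|a|^2\int\xi h+O(\eps^2+\eps|a|).
\end{align*}
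Comparison with \eqref{twice} gives $|a|\le C\eps$.
\end{proof}

Given $s,\theta\in(0,\frac12)$ and $A\ge100$, put $\kappa=s/8$ and $p=\frac12-\kappa$, and define the following functions of $(y,r)$:
\begin{align*}
F&=E(y,\theta r)+E(y,r)+sE(y,40r),& J&=E(y,Ar)^\kappa-E(y,r/A)^\kappa,\\
G_1&=|\dot v(y,r)|^2+|\dot v(y,\theta r)|^2,& G_2&=2V(y,r)+s\dot E(y,40r).
\end{align*}
By \eqref{Edot}, $\dot F\ge2G_1+G_2$. Fix $\eta\in C_c^\infty(B_{1/40})$ with $\eta\ge0$ and $\int\eta=1$, and let $\tilde\eta=\mathbf 1_{B_{10}}/|B_{10}|$.

\begin{lemma}\label{local}
There are $s,\theta,A$, depending only on $m$, such that every Dir-stationary $f$ on $B_{2A}$ with $e>0$ a.e.\ satisfies, at $r=1$,
\begin{equation}\label{localineq}
\int\eta F^{-p}\dot v\cdot d\mu\le\int F^{-p-1}\Big[\big(1-\tfrac s2\big)\eta G_1+\tfrac14\tilde\eta G_2\Big]d\lambda_1+A\int\tilde\eta J\,d\nu .
\end{equation}
\end{lemma}

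\begin{proof}
Fix $s$ and $\theta$, to be chosen at the end. Suppose that \eqref{localineq} fails for $f_j$ with $A=j\to\infty$. We drop the index $j$ and pass to subsequences freely. Constants $c',C'$ may depend on $s$ and $\theta$, while $c,C$ do not. Write $I$ for the left side of \eqref{localineq}, and put $\lambda=\lambda_1$, $g=\dot v(\cdot,1)$, $b=\dot v(\cdot,\theta)$.

\smallskip
\emph{Step 1: the limit is a cone.} By \eqref{trivial}, $I\le C'\int\eta E(\cdot,40)^\kappa d\nu$. So there are $y_j\in B_{1/40}$ with $jJ(y_j,1)\le C'E(y_j,40)^\kappa$, and hence $E(y_j,1/j)/E(y_j,j)\to1$. All terms of \eqref{localineq} are homogeneous of degree $2-2p$ in $f$, so we may assume $E(y_j,1)=1$.

Then $y_j\to y_\infty$ and $T\rightharpoonup T_\infty$ on $\R^m$. The positive semidefinite measure $T_\infty$ and its trace $e_\infty$ satisfy \eqref{inner}, and $E_\infty(y_\infty,\cdot)\equiv1$. By \eqref{Edot}, $T_\infty(x-y_\infty)=0$. Testing \eqref{inner} with $\chi(x)(x-y_\infty)$ now shows that $e_\infty$ is $(m-2)$-homogeneous about $y_\infty$. On $B_{10}$ the functions $F$ converge smoothly, and $cs\le F\le C$. If $\bar u$ is the mean of $u$ over any ball in $B_{10}$ of radius at least $1/16$, Lemma \ref{dom}(b) gives
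\begin{equation}\label{change}
|\bar u\cdot\mu-\lambda|\le C\nu\quad\text{on }B_{10}.
\end{equation}

Let $P(y)=\int_{B_{10}}|Du(x)(x-y)|^2dx$. For $y\in B_{10}$ and $40\le r\le80$ we have $P(y)\le C\dot E(y,r)$, and consequently $P\le C'J$ on $B_{10}$. Also $I=\int(u-a)\cdot\Delta(\eta F^{-p}g)$ and $g=\Delta\psi*(u-a)$ for any constant $a$. The failure of \eqref{localineq} therefore implies
\begin{equation}\label{fail}
cs\int_{B_{10}}P\,d\lambda+c'j\int_{B_{10}}P\,d\nu<I\le C'\min_a\|u-a\|^2_{L^2(B_2)}\le C' .
\end{equation}

\smallskip
\emph{Step 2: the cone is a plane.} The polynomials $P$ converge to a nonnegative quadratic polynomial $P_\infty$ with $P_\infty(y_\infty)=0$. Its zero set $L$ is an affine subspace. In $B_{10}$ we have $T_\infty\xi=0$ for all $\xi$ parallel to $L$, so $\partial_\xi e_\infty=0$ by \eqref{inner}. Thus $e_\infty(B_r(y_\infty))\le Cr^{\dim L}$ for $r<1$, which forces $\dim L\le m-2$. By \eqref{fail}, $\nu\to0$ on compact subsets of $B_{10}\setminus L$.

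Let $\bar u$ be the mean of $u$ over $B_{10}$. We claim that $u-\bar u\to0$ in $L^2(B_{10})$. The energies are bounded, so it suffices to show that $h=\int_{B_{10}}ku\to0$ for each nonconstant Neumann eigenfunction $k$ of $B_{10}$. The scalar functions $w=h\cdot(u-\bar u)$ are bounded in $W^{1,2}$, and $|\Delta w|\le C_k\nu$ by Lemma \ref{dom}(b). Any weak limit $w_\infty$ is harmonic off $L$, hence in $B_{10}$, because $L$ has zero capacity. It has mean zero and satisfies $(x-y_\infty)\cdot\nabla w_\infty=0$. So $w_\infty=0$, and $|h|^2=\int kw\to0$ as claimed.

It follows that $I\to0$ and, by \eqref{split}, that $\bar u\cdot\mu\rightharpoonup e_\infty$ in $B_{10}$. From \eqref{change} and \eqref{fail} we get $\int_{B_{10}}P_\infty\,de_\infty=0$. So the homogeneous measure $e_\infty$ is carried by $L$ and invariant along it. Hence $\dim L=m-2$ and $e_\infty=e_L$. Test \eqref{inner} with $\chi(x)M\pi_L^\perp(x-y_\infty)$ for arbitrary matrices $M$ to obtain $T_\infty=\frac12\pi_L^\perp e_L$. In particular $F\to2+s$ on $L$.

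\smallskip
\emph{Step 3: two applications of Lemma \ref{rigid}.} Put $\Pi=\int_{B_{10}}P\,d(\lambda+\nu)$. Lemma \ref{rigid}, rescaled to $B_9(y_\infty)$, and \eqref{change} give a constant $a$ with $\|u-a\|^2_{L^2(B_2)}\le C\Pi$. By \eqref{fail} and \eqref{vdot}, $\Pi>0$ and
\begin{equation}\label{small}
\int_{B_{10}}P\,d\nu=o(\Pi),\qquad\|g\|^2_{C^3(B_1)}\le C\Pi,\qquad\|b\|^2_{C^1(B_1)}\le C'\Pi .
\end{equation}
On $B_1$ we have $G_1+V\le C'P$. So, by \eqref{change}, exchanging $\lambda$ and $\bar u\cdot\mu$ in an integral of $|g|^2$, $|b|^2$ or $V$ over $B_1$ costs only $o(\Pi)$.

Next apply Lemma \ref{rigid} on $B_{1/4}(y_\infty)$. For $y$ in this ball, $N(y)\le CV(y,1)$ and
\[
|g(y)|^2\le CV(y,1)+C\int_{B_{1/16}(y_\infty)}|Du(x)(x-y)|^2dx .
\]
As $\eta$ is supported in $B_{1/16}(y_\infty)$, we obtain
\begin{equation}\label{gain}
\int\eta|g|^2d\lambda\le C\int_{B_{10}}V\,d\lambda+o(\Pi).
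\end{equation}

\smallskip
\emph{Step 4: computation of $I$.} Suppose that the smooth Hilbert-valued functions $h=h_j$ are supported in $B_1$, vanish on $L$, and satisfy $\|h\|^2_{C^2}\le C'\Pi$ and $|h\cdot\mu|\le C'\nu$. We claim that
\begin{equation}\label{vanish}
\int h\cdot d\mu=o(\Pi).
\end{equation}
Let $\rho=\dist(\cdot,L)$. Let $\chi_\delta$ be a fixed smooth cutoff function of $\log\rho/\log\delta$, equal to $1$ for $\rho\le\delta^2$ and to $0$ for $\rho\ge\delta$. Since $|h|\le\rho\|h\|_{C^1}$, we have $\|\Delta(\chi_\delta h)\|^2_{L^2}\le C'\Pi/|\log\delta|$. Therefore
\[
\Big|\int h\cdot d\mu\Big|\le C'\Pi\,|\log\delta|^{-1/2}+C'\nu(B_1\cap\{\rho\ge\delta^2\}).
\]
For fixed $\delta$ the last term is $o(\Pi)$ by \eqref{small}. This proves \eqref{vanish}.

Now put $h_0=\eta g$ and
\begin{align*}
h_1(x)&=\int\psi(y-y_\infty)\,h_0\big(x+\theta(y-y_\infty)\big)\,de_L(y),\\
h_2(x)&=\theta^{2-m}\int\psi\Big(\frac{x-y}\theta\Big)h_0(y)\,de_L(y).
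\end{align*}
All three satisfy $\|h_i\|_{C^2}^2\le C'\Pi$ and, by Lemma \ref{dom}(b), $|h_i\cdot\mu|\le C'\nu$. The functions $F$ converge smoothly to a limit equal to $2+s$ on $L$, so \eqref{vanish} gives $I=(2+s)^{-p}\int h_0\cdot d\mu+o(\Pi)$. Next, $\|h_1-h_0\|_{C^2}\le C\theta\sqrt\Pi$, so $|\int(h_1-h_0)\cdot d\mu|\le C\theta\Pi$. Finally, $h_1=h_2$ on $L$, and $\int h_2\cdot d\mu=\int\eta\,g\cdot b\,de_L$ by \eqref{vdot}. Using \eqref{vanish} again,
\[
I\le(2+s)^{-p}\int\eta\,g\cdot b\,de_L+(C\theta+o(1))\Pi .
\]

We have $g\cdot b\le\frac{1-s}2G_1+2s|g|^2$ and $(2+s)\frac{1-s}2\le1-\frac s2$. The functions $G_1/\Pi$ and $|g|^2/\Pi$ are bounded in $C^1(B_1)$. So at a cost $o(\Pi)$ we may replace $e_L$ by $\bar u\cdot\mu$, and then by $\lambda$. This gives
\[
I\le\int\eta\Big[\big(1-\tfrac s2\big)F^{-p-1}G_1+2s|g|^2\Big]d\lambda+(C\theta+o(1))\Pi .
\]
Combine this with \eqref{gain} and the failure of \eqref{localineq}:
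\[
c\int_{B_{10}}(V+sP)\,d\lambda\le Cs\int_{B_{10}}V\,d\lambda+(C\theta+o(1))\Pi .
\]
Here $\int_{B_{10}}P\,d\lambda=(1-o(1))\Pi$. If $s<c/C$ and $\theta<cs/(2C)$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be Dir-stationary in $B_4$ with $\Theta(0,4)=1$, and put $\delta=1-\Theta(0,1)$. It suffices to prove
\begin{equation}\label{drop}
\delta\ge cQ^{-3}.
\end{equation}
Indeed, scaling then gives $\Theta(x,r/4)\le4^{-2\alpha}\Theta(x,r)$ with $\alpha=c(m)Q^{-3}\le\frac14$, and the theorem follows by iteration and monotonicity. The maps $\sum_i[\![(f_i,tx_1)]\!]$ into $\mathcal A_Q(\R^{n+1})$ are Dir-stationary, and we can let $t\to0$. So we may assume $e>0$.

Let $\zeta(y)=\min\{1,(2-|y|)_+\}$. For $0<r\le r_0=1/(2A)$ define
\begin{equation}\label{Phi}
\Phi(r)=\int\zeta\,F(\cdot,r)^{-p}\,d\lambda_r .
\end{equation}
Apply Lemma \ref{local} at scale $r$ and centre $x$, multiply by $r^{-m}\zeta(x)$, and integrate over $\{x:\zeta(x)\ge50r/s\}$. For such $x$ and $|y-x|\le10r$ we have $\zeta(x)\le(1+\frac s4)\zeta(y)$. Moreover $(1+\frac s4)(1-\frac s2)\le2p$ and $\frac14(1+\frac s4)\le p$. On the left side, the resulting weight differs from $\zeta$ by at most $Cr$, and $|F^{-p}\dot v\cdot\mu|\le C\nu$ by \eqref{trivial}. Since $2G_1+G_2\le\dot F$, we find
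\[
\dot\Phi(r)=\int\zeta F^{-p}\dot v\cdot d\mu-p\int\zeta F^{-p-1}\dot F\,d\lambda_r\le C\int_{B_3}\big(J(y,r)+r\big)\,d\nu(y).
\]
The integral $\int_0^{r_0}J(y,r)\,dr/r$ telescopes, and is at most $2E(y,\frac12)^\kappa\log A\le C$. Hence $\Phi(r_0)\le\Phi(r)+C\nu(B_3)$ for all $r<r_0$.

We now show that $\Phi(r)\to0$ as $r\to0$. This is where H\"older continuity and the strict inequality $p<\frac12$ are used. For $y\in B_2$ and $0<t\le r$, integrate $\dot v$ between the scales $t$ and $r$, and use Theorem \ref{lee} at scale $t$:
\[
|v^\omega(y,r)-u^\omega(y)|\le C_f|\omega|\Big(F(y,r)^{1/2}\log\frac rt+t^\beta\Big).
\]
By \eqref{logdecay}, $F(\cdot,r)\to0$ uniformly on $B_2$. For small $r$ take $t=rF^{1/(2\beta)}$. Since $\lambda_r=(v-u)\cdot\mu$, we get $\Phi(r)\le C_f\sup_{B_2}F^{\kappa}(1+|\log F|)\to0$.

Thus $\Phi(r_0)\le C\nu(B_3)$. Let $\bar u$ be the mean of $u$ over $B_4$. On $B_2$ we have $F(\cdot,r_0)\le C$ and, by Lemma \ref{dom}(b), $\bar u\cdot\mu\le\lambda_{r_0}+C\nu$. So \eqref{split} and \eqref{mono} give
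\[
1-\delta\le\int\zeta e=\int\zeta\,d(\bar u\cdot\mu)-\int(u-\bar u)\cdot Du\nabla\zeta\le C\nu(B_3)+C\sqrt\delta .
\]
Only now does $Q$ enter. Testing \eqref{nu} with a radial cutoff function,
\[
\nu(B_3)\le CQ^{3/2}\Big(\int_{B_4\setminus B_3}|\partial_ru|^2\Big)^{1/2}\le CQ^{3/2}\sqrt\delta .
\]
Hence $1-\delta\le CQ^{3/2}\sqrt\delta$, which proves \eqref{drop}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Morrey's lemma to the composition of $f$ with Almgren's bi-Lipschitz embedding \cite[Theorem 2.1]{DS}. Either decay estimate then bounds the local $C^{0,\alpha}$ seminorm of $f$ in terms of its energy. If $f$ is entire and $|f|=o(|x|^\alpha)$, then $\Delta|f|^2=2e$ gives $\Theta(0,R)\le C\sup_{B_{2R}}|f|^2=o(R^{2\alpha})$. Letting $R\to\infty$ in the decay estimate, we get $\Theta(0,r)=0$ for all $r$.
\end{proof}

\section{The optimal order in dimension three}

We first reduce the problem to homogeneous maps, by a standard blow-up argument.

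\begin{lemma}\label{reduce}
Let $\alpha>0$. Suppose that no nonconstant Dir-stationary map $\R^m\to\AQ$ is homogeneous of a degree in $(0,\alpha]$. Then $\Theta(x,r)\le C(m,n,Q,\alpha)(r/R)^{2\alpha}\Theta(x,R)$ for $r\le R$ and all Dir-stationary $f:B_R(x)\to\AQ$.
\end{lemma}

\begin{proof}
Consider Dir-stationary maps $f_j$, defined on balls exhausting $\R^m$, with locally bounded energies. By Theorem \ref{main} they are locally equi-H\"older. Along a subsequence, the points of $f_j(0)$ form clusters with bounded diameters and diverging mutual distances. On each fixed ball $f_j$ eventually splits accordingly, and each piece satisfies \eqref{outer}. Translating the pieces separately preserves \eqref{outer} and $T_j$. So we may assume that $f_j$ converges locally uniformly; no translation is needed if $f_j(0)$ is bounded. The measures $\Delta u_j^\omega$ have locally bounded mass, so $u_j^\omega$ converges strongly in $W^{1,2}_{\rm loc}$. Hence $T_j$ converges in $L^1_{\rm loc}$ and the limit satisfies \eqref{inner}. It also satisfies \eqref{outer}, which is preserved under uniform limits with bounded energy by \cite[Theorem 1.7]{HS}.

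If the lemma fails, there are $f_j$ on $B_1$ with $\Theta_j(0,1)=1$ and a largest radius $r_j$ at which $r^{-2\alpha}\Theta_j(0,r)=j$. By monotonicity $r_j\to0$. Rescale by $r_j$, normalize, and pass to the limit. We obtain an entire Dir-stationary $h$ with $\Theta(0,1)=1$ and $\Theta(0,R)\le R^{2\alpha}$ for $R\ge1$.

Let $H(R)=R^{1-m}\int_{\partial B_R}|h|^2$, so that $\dot H=2\Theta$. Almgren's frequency $\Theta/H$ is nondecreasing, and it is constant only for homogeneous maps; see \cite[Section 3.4]{DS}, where the proofs use only the two variation formulas. Since $H=O(R^{2\alpha})$, the frequency tends to some $\alpha'\in(0,\alpha]$. A limit of $h(R\,\cdot)/\sqrt{H(R)}$ as $R\to\infty$ is then nonconstant and homogeneous of degree $\alpha'$, a contradiction.
\end{proof}

Theorem \ref{three} follows from Lemma \ref{reduce} and the next proposition. Its proof writes the inner variation as a double integral, as is customary for vortex sheets \cite{De}. We then construct one vector field whose kernel imitates the Green function.

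\begin{proposition}
Let $Q\ge2$. If a nonconstant Dir-stationary $f:\R^3\to\AQ$ is homogeneous of degree $\alpha>0$, then $\alpha\ge c/(Q^2\log Q)$.
\end{proposition}

\begin{proof}
We may assume $\alpha\le1$. Put $\Lambda=\alpha(\alpha+1)$. We work on $S=\mathbb S^2$, and $D,\Delta$ now denote the operators of $S$. The contact measures become
\[
\mu_k^\omega=(\Delta+\Lambda)(u_{k+1}^\omega+\dots+u_Q^\omega)\ge0,
\]
and Lemma \ref{dom}(a) holds on $S$ by homogeneity. The first identity of Lemma \ref{convex} allows us to normalize $\int_S|Du|^2=\Lambda\int_S|u|^2=1$. For a smooth tangent field $X$ on $S$, test \eqref{inner} with $\chi(|x|)X(x/|x|)$ to get
\begin{equation}\label{sphere}
\int_S|Du|^2\dv X-2\,T:DX=-2\Lambda\int_Su\cdot Du\,X=O\big(\sqrt\Lambda\,\|X\|_\infty\big).
\end{equation}

Let $\sigma_k^\omega=\Delta u_k^\omega=\mu^\omega_{k-1}-\mu_k^\omega-\Lambda u_k^\omega$. The measures $\mu_k^\omega$ are nonnegative and lie in $W^{-1,2}$, so $|\sigma_k^\omega|$ has finite logarithmic energy and no atoms. Define
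\[
\Gamma=\E\sum_k\sigma_k^\omega\otimes\sigma_k^\omega,\qquad K_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2},
\]
with distances taken in $\R^3$. The Green function of $S$ is $\frac1{2\pi}\log|x-y|$. Therefore
\begin{equation}\label{double}
\int\log\frac2{|x-y|}\,d\Gamma=2\pi,\qquad\Big|\int K_X\,d\Gamma\Big|\le C\sqrt\Lambda\,\|X\|_\infty .
\end{equation}
For the second relation, note that for smooth $u$ the left side of \eqref{sphere} equals $2\int\Delta u\cdot Du\,X=\frac1{2\pi}\int K_X\,d\Gamma$. The general case follows by heat regularization, since $K_X$ is bounded and is continuous off the diagonal.

Let $\varrho=(|Du|^2+\Lambda|u|^2)\mathcal H^2|_S$, a measure of mass $2$. For $x\in\R^3$, $w\in S$ and $r>0$, write $z=(x-w)/r$ and $k=(1+|z|^2)^{-1}$. Put
\begin{gather*}
Z_r(x)=\int k\,d\varrho(w),\qquad\gamma_r=\frac{\dot Z_r}{Z_r}=\frac2{Z_r}\int|z|^2k^2d\varrho,\\
Y_r=-\frac{r^2}2\nabla\log Z_r=\frac r{Z_r}\int zk^2d\varrho .
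\end{gather*}
Then $|Y_r|\le r$ and $|Y_r|^2\le r^2\gamma_r/2$. Also
\[
\nabla Y_r=\frac1{Z_r}\int(k^2\,\mathrm{Id}-4k^3z\otimes z)\,d\varrho+\frac2{r^2}Y_r\otimes Y_r .
\]
As $k-k^2=|z|^2k^2$, this gives $|\nabla Y_r-\mathrm{Id}|\le C\gamma_r$.

Let $x,y\in S$ and $d=|x-y|$. If $r\ge d$, then $\gamma_r\le C(\gamma_r(x)+d^2/r^2)$ on the segment $[x,y]$. Hence
\[
|K_{Y_r}(x,y)-1|\le C\Big(\gamma_r(x)+\frac{d^2}{r^2}\Big)\ \text{ for }r\ge d,\qquad|K_{Y_r}(x,y)|\le\frac{2r}d\ \text{ for }r\le d .
\]
On $S$ we have $0\le Y_r\cdot x\le r^2/2$. Replacing $Y_r$ by its tangential part $X_r$ changes $K$ by $\frac12(Y_r(x)\cdot x+Y_r(y)\cdot y)\le r^2/2$. So the field $X=\int_\eps^2X_r\,dr/r$ satisfies $|X|\le2$ and
\[
\Big|K_X(x,y)-\log\frac2{\max\{d,\eps\}}\Big|\le C+C\log\frac2{Z_d(x)} .
\]
Insert this in \eqref{double} and let $\eps\to0$. With $A_t=\{(x,y):Z_{|x-y|}(x)\le t\}$, we obtain
\begin{equation}\label{layer}
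1\le C\sqrt\Lambda+C|\Gamma|(A_2)+C\int_0^2|\Gamma|(A_t)\,\frac{dt}t .
\end{equation}

For fixed $x$, the section of $A_t$ lies in a closed ball $\overline{B_d(x)}$ with $\varrho(B_{2d}(x))\le5t$. Test the contact measures with a cutoff function, and also with the constant $1$:
\begin{align*}
|\sigma_k^\omega|\big(\overline{B_d(x)}\big)^2&\le CQ\int_{S\cap B_{2d}(x)}\big(|Du^\omega|^2+\Lambda|u^\omega|^2\big),\\
|\sigma_k^\omega|(S)^2+\mu_k^\omega(S)^2&\le CQ\Lambda^2\int_S|u^\omega|^2 .
\end{align*}
The right sides are quadratic forms in $\omega$, with traces at most $CQt$ and $CQ\Lambda$. In particular $\nu(S)\le CQ^{3/2}\sqrt\Lambda$. Moreover $\sum_k|\sigma_k^\omega|\le2\nu^\omega+\Lambda\sum_i|\omega\cdot f_i|$. Lemma \ref{dom}(a) and the Cauchy--Schwarz inequality now give
\[
|\Gamma|(A_t)\le C\sqrt{Q\min\{t,\Lambda\}}\,\Big(\nu(S)+\Lambda\int_S\sum_i|f_i|\Big)\le CQ^2\sqrt{\Lambda\min\{t,\Lambda\}} .
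\]
By \eqref{layer}, $1\le C\sqrt\Lambda+CQ^2\Lambda\log(4/\Lambda)$. Hence $\Lambda\ge c/(Q^2\log Q)$.
\end{proof}

\section{Homogeneous examples of small degree}

We build a long cyclic chain of sheets, in which consecutive sheets are joined along a thin cell of a hyperplane. One chain need not satisfy \eqref{inner}, but the errors of its mirror images cancel. Cancellation of inner variations between separate groups of sheets was observed in \cite{HS}. Finite symmetry groups are used in \cite{TW,FMM} to construct homogeneous two-valued harmonic functions.

\begin{proof}[Proof of Theorem \ref{examples}]
We can add dummy variables, include $\R$ in $\R^n$, and add sheets equal to zero. So it suffices to treat $m=2j+1$ and $n=1$, using at most $Q$ sheets. We may assume that $Q$ is large, since otherwise a linear function will do.

Write $\R^m=\{(z_1,\dots,z_j,t)\}=\mathbb C^j\times\R$. Given a large integer $\ell$, choose primes $\ell_a\in(2^{a-1}\ell,2^a\ell]$ for $1\le a\le j$, and put $N=\prod_a\ell_a$. We can fix $\ell$ so that $cQ\le2^{j+2}N\le Q$. Let $\mathsf R$ be the rotation $z_a\mapsto-e^{\pi i/\ell_a}z_a$, $t\mapsto t$. It has order $N$ and generates the product of the rotation groups of orders $\ell_a$. For $k\in\mathbb Z/N$ define the cells
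\[
\Omega_0=\{t=0,\ |\arg z_a|\le\pi/\ell_a\text{ for all }a\},\qquad\Omega_k=\mathsf R^k\Omega_0 .
\]
We call a tuple $(w_k)_{k\in\mathbb Z/N}$ of complex $W^{1,2}_{\rm loc}$ functions, on $\R^m$ or on $S=\mathbb S^{m-1}$, \emph{admissible} if $w_k=w_{k+1}$ on $\Omega_k$ in the sense of traces.

\smallskip
\emph{Step 1: a small eigenvalue.} The operator $(w_k)\mapsto(w_{k+1}\circ\mathsf R)$ acts on the admissible tuples on $S$, and it preserves the $L^2$ norm and the energy. Minimize $\sum_k\int_S|Dw_k|^2\big/\sum_k\int_S|w_k|^2$ over its eigenspace with eigenvalue $\tau=e^{2\pi i/N}$. This eigenspace consists of the tuples
\[
w_k=\tau^kw_0\circ\mathsf R^{-k},\qquad\text{with }w_0=\tau\,w_0\circ\mathsf R^{-1}\text{ on }\Omega_0 .
\]
The minimum $\Lambda$ is attained, and it is positive because $\tau\ne1$. Different eigenspaces are orthogonal for both quadratic forms. So the minimizer $w$ satisfies
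\begin{equation}\label{eigen}
\sum_k\int_SDw_k\cdot D\overline{\phi_k}=\Lambda\sum_k\int_Sw_k\overline{\phi_k}\qquad\text{for all admissible }\phi .
\end{equation}

Suppose that $0\le\chi\le1$, with $\chi=1$ on $S\cap\Omega_0$ and $\chi=0$ on $S\cap\mathsf R^{-1}\Omega_0$. Then $w_0=1+(\tau-1)\chi$ is a competitor, so $\Lambda\le CN^{-2}\int_S|D\chi|^2$. Put
\[
\rho=\Big(t^2+\sum_a(\operatorname{Im}z_a)^2\Big)^{1/2},\qquad\xi=\min\Big\{1,\Big(2\sum_a\operatorname{Re}z_a\Big)_+\Big\}.
\]
On $S\cap\Omega_0$ we have $\rho\le\pi/\ell$ and $\xi=1$, while $\xi=0$ on $\mathsf R^{-1}\Omega_0$.

If $j\ge2$, take $\chi=\xi\min\{1,(2-\ell\rho/\pi)_+\}$. The set $\{\rho=0\}$ has codimension $j+1$, so $\int_S|D\chi|^2\le C\ell^{1-j}$. Thus $\Lambda\le CQ^{-3+1/j}$.

If $j=1$, take $\chi=\xi\min\{1,\log\rho/\log(\pi/\ell)\}$. Then $\int_S|D\chi|^2\le C/\log\ell$, and $\Lambda\le C/(Q^2\log Q)$.

\smallskip
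\emph{Step 2: the outer variation.} Define $\alpha\in(0,\Lambda]$ by $\alpha(\alpha+m-2)=\Lambda$, and let $U_k(x)=|x|^\alpha w_k(x/|x|)$. Polar coordinates and \eqref{eigen} give
\begin{equation}\label{harm}
\sum_k\int_{\R^m}DU_k\cdot D\overline{\phi_k}=0
\end{equation}
for all compactly supported admissible $\phi$. Let
\[
f^0=\sum_k\big([\![\operatorname{Re}U_k]\!]+[\![\operatorname{Im}U_k]\!]\big).
\]
For any test field $Y$, the tuples $Y(x,\operatorname{Re}U_k)$ and $Y(x,\operatorname{Im}U_k)$ are admissible. Hence $f^0$ satisfies \eqref{outer}.

\smallskip
\emph{Step 3: the inner variation.} Let $G_0$ be the group of order $2^{j+1}$ generated by the reflections $z_a\mapsto\bar z_a$ and $t\mapsto-t$. Let $G=\langle\mathsf R\rangle G_0$, a finite reflection group. Each $\Omega_k$ is an intersection of closed half-spaces bounded by mirrors of $G$.

Let $X\in C_c^\infty(\R^m,\R^m)$ be $G$-equivariant. It is tangent to every mirror, so its flow preserves every cell. Composing $U$ with the flow therefore gives admissible tuples. By \eqref{harm}, $U$ minimizes the energy among its compactly supported admissible perturbations. Thus $\mathcal I(f^0,X)=0$, where $\mathcal I$ denotes the left side of \eqref{inner}.

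Finally, let $f=\sum_{\gamma\in G_0}f^0\circ\gamma$, the sum being a union of sheets. It has $2^{j+2}N\le Q$ sheets, is nonconstant and homogeneous of degree $\alpha$, and satisfies \eqref{outer}. The tensor $T$ of $f^0$ is $\mathsf R$-invariant, because $U_{k+1}\circ\mathsf R=\tau U_k$. So for every $X\in C_c^\infty(\R^m,\R^m)$,
\[
\mathcal I(f,X)=\frac1N\sum_{\gamma\in G}\mathcal I(f^0\circ\gamma,X)=\frac1N\,\mathcal I\Big(f^0,\sum_{\gamma\in G}\gamma\circ X\circ\gamma^{-1}\Big)=0 .
\]
Hence $f$ is Dir-stationary.
\end{proof}

\end{document}
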